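\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathbb G}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\rest}{\restriction}

\newtheorem{tw}{Theorem}[section]
\newtheorem{wn}[tw]{Corollary}
\newtheorem{lm}[tw]{Lemma}

\title{The Gurari{\u\i} space has no compact big Ramsey degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that no nonzero finite dimensional space has a compact big Ramsey
degree in the Gurari{\u\i} space, and we determine exactly which metric
spaces of colors can be unavoidable there. Both facts follow from a
sequential distortion theorem for subspaces with the Daugavet property.
\end{abstract}

\section{Introduction}

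The \emph{Gurari{\u\i} space} $\G$, introduced in~\cite{Gurarii}, is the
separable Banach space into which isometric embeddings of finite dimensional
spaces always extend, almost isometrically, to finite dimensional
superspaces. Its uniqueness is due to Lusky~\cite{Lusky}. Kubi\'s and
Solecki~\cite{KS} gave elementary proofs of uniqueness and of two further
properties: $\G$ contains every separable Banach space isometrically, and
every isometry between finite dimensional subspaces of $\G$ is a norm limit
of restrictions of bijective isometries of $\G$. Thus $\G$ belongs with the
universal homogeneous structures whose Ramsey theory is studied
in~\cite{KPT}.

The finite Ramsey theorem holds for $\G$, by a result of Barto\v sov\'a,
L\'opez-Abad, Lupini and Mbombo~\cite{BLLM}. In the infinite version one
colors embeddings of a finite dimensional space and looks for a copy of the
whole of $\G$ carrying few colors. Bice, de Rancourt, Hubi\v cka and
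Kone\v cn\'y~\cite{BRHK} made this precise through the notion of compact big
Ramsey degree. They announced that such degrees exist for two close relatives
of $\G$, the Urysohn sphere and $\ell_\infty$ (for definable colorings in the
latter case). For colorings of single points of the Urysohn sphere, and of
the spheres of $c_0$ and $\ell_\infty$, approximately one color suffices; see
\cite{NVTS}, \cite{Gowers} and \cite{BRHK2}. For $\G$ one color does not
suffice, because Lindenstrauss and Pe{\l}czy\'nski~\cite{LP} renormed $C[0,1]$
so that it contains no almost isometric copy of itself. This leaves the
question whether a compact set of colors suffices.

We answer it in the negative, in every dimension and with the best possible
constant. The proof is in Section~\ref{S:main}. In Section~\ref{S:lin} we
settle the existence of compact big Ramsey degrees for all infinite
dimensional separable Lindenstrauss spaces. The analogous failure for
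$\ell_2$ follows from the theorem of Odell and Schlumprecht~\cite{OS}, which
we do not use. We do not settle the larger problems about homogeneity of
Banach spaces, namely Mazur's rotation problem and the classification of
Fra\"\i ss\'e spaces; see~\cite{CFR}.

We now fix the terminology. All spaces are real, and a \emph{copy} of a Banach
space is a linearly isometric copy. We write $\Emb(E,X)$ for the set of linear
isometric embeddings of $E$ into $X$, with the metric of the operator norm. A
\emph{coloring} is a $1$-Lipschitz map $\chi$ from $\Emb(E,X)$ into a metric
space. A color is \emph{unavoidable} if it lies in the closure of
$\chi[\Emb(E,Y)]$ for every copy $Y\subseteq X$ of $X$. Following~\cite{BRHK},
a coloring $\chi_0$ into a compact metric space $C$ is \emph{universal} if for
every coloring $\chi$ into a compact metric space $C'$ and every $\eps>0$ there
are a copy $Y\subseteq X$ of $X$ and a $1$-Lipschitz map $g\colon C\to C'$ such
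that $\chi$ is within $\eps$ of $g\circ\chi_0$ on $\Emb(E,Y)$. If, moreover, all
points of $C$ are unavoidable for $\chi_0$, then $C$ is the \emph{compact big
Ramsey degree} of $E$ in $X$.

A nonzero Banach space $Y$ has the \emph{Daugavet property} if
$\norm{{\rm id}+R}=1+\norm R$ for all rank one operators $R$ on $Y$. We use only
the following consequence of this property, due to
Shvydkoy~\cite[Lemma~3]{Shv}.
\begin{enumerate}
\item[(D)] For $x\in S_Y$ and $\eps>0$, the set
$\{y\in B_Y\colon \norm{x+y}>2-\eps\}$ is weakly dense in $B_Y$.
\end{enumerate}
For $C[0,1]$, the only case needed for $\G$, condition (D) can be seen directly.
Take disjoint open intervals $I_n$ on which $|x|>1-\eps$. Change a given $y$
from the unit ball on $I_n$ only, staying in the ball, so that it equals the
sign of $x$ at some point of $I_n$. The resulting functions converge weakly
to $y$.

Here is our main result.

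\begin{tw}\label{T:main}
Let $X$ be a separable Banach space and let $0<\eps_l<1/2$ for $l\geq 1$. There
are seminorms $\norm\cdot_k\leq\norm\cdot$ on $X$, $k\geq1$, such that every
subspace of $X$ with the Daugavet property contains unit vectors
$y_1,y_2,\dots$ satisfying
\[
\norm{y_l}_k>1-\eps_l\ \text{ for } k\leq l,\qquad
\norm{y_l}_k<\eps_l\ \text{ for } k>l .
\]
\end{tw}

In particular, for each $\eps>0$ the sphere of $\G$ contains infinitely many
sets, mutually $1-\eps$ apart, each of which meets every copy of $C[0,1]$. This
leads to the following corollary.

\begin{wn}\label{C:main}
Let $E$ be a nonzero finite dimensional Banach space.
\begin{enumerate}
\item[(i)] There is no universal coloring of $\Emb(E,\G)$. Hence $E$ has no
compact big Ramsey degree in $\G$.
\item[(ii)] A metric space is isometric to a set of unavoidable colors of some
coloring of $\Emb(E,\G)$ if and only if it is separable and has diameter at
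most $1$.
\end{enumerate}
\end{wn}

Our seminorms measure oscillation. Counting oscillations to produce unavoidable
colors is an idea of Todor\v cevi\'c~\cite{Tod}, used for the countable atomless
Boolean algebra in~\cite{Bool}. Moving through the unit ball in small weakly
null steps goes back to Bourgain and Rosenthal~\cite{BR}.

\section{Proof of the distortion theorem}\label{S:main}

Fix a separable Banach space $X$. Let $K$ be the unit ball of $X^*$ and let $d$
be a metric inducing its weak$^*$ topology. Let $t_1,t_2,\dots$ be a dense
sequence in $K$ in which every term is repeated infinitely often. Call a
sequence of positive integers $i_0<i_1<\dots<i_r$ \emph{admissible} if
\[
d(t_{i_k},t_{i_{k+1}})<1/i_{k-1}\quad\text{for } 1\leq k<r .
\]
There are admissible sequences of every length, and their initial segments are
admissible.

Let $E$ be finite dimensional and let $\rho\colon E^*\to[0,\infty)$ be
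$1$-Lipschitz with $\rho(0)=0$. For an operator $T\colon E\to X$ and $r\geq1$ put
\[
p_r(T)=\sup\ \frac1{2r}\sum_{k=1}^r\rho\bigl(T^*t_{i_k}-T^*t_{i_{k-1}}\bigr),
\]
the supremum being over all admissible $i_0<\dots<i_r$. Then $p_r(0)=0$ and
\[
|p_r(T)-p_r(S)|\leq\norm{T-S}.
\]
When $p_r$ is applied to a vector of $X$, we take $E=\R$ and $\rho=|\cdot|$. In
that case $p_r$ is a seminorm dominated by the norm. Other functions $\rho$ will
appear only in Section~\ref{S:lin}.

The first lemma bounds $p_r(T)$ for large $r$. The bound does not involve the
integers $n_j$, and this is why it will be uniform over all subspaces.

\begin{lm}\label{L:upper}
Let $\eta,\theta>0$, let $T_0=0,T_1,\dots,T_N=T$ be operators from $E$ to $X$,
and let $n_0<\dots<n_{N-1}$ be positive integers. Assume that for
$1\leq j\leq N$
\begin{enumerate}
\item[(1)] $\norm{(T_j-T_{j-1})^*t_i}\leq\eta/N$ whenever $i\leq n_{j-1}$;
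\item[(2)] $\rho(T_j^*s-T_j^*t)\leq\theta$ whenever $s,t\in K$ and
$d(s,t)<1/n_{j-1}$.
\end{enumerate}
Put $n_N=\infty$. Then
\begin{equation}\label{E:tail}\tag{$\dagger$}
\norm{T^*t_i-T_j^*t_i}\leq\eta\quad\text{for } 0\leq j\leq N\text{ and } i\leq n_j,
\end{equation}
and for every $r\geq1$
\[
p_r(T)\leq\frac\theta2+\eta+\frac{2N+1}{r}\norm T .
\]
\end{lm}

\begin{proof}
Summing (1) over the steps after the $j$-th gives \eqref{E:tail}. Put $n_{-1}=0$
and divide the positive integers into the intervals
$W_j=\{i\colon n_{j-1}<i\leq n_j\}$, $0\leq j\leq N$.

Let $i_0<\dots<i_r$ be admissible. Call $k\in\{1,\dots,r\}$ good if $k\geq2$ and
$i_{k-2},i_{k-1},i_k$ lie in the same interval. The sequence changes interval at
most $N$ times, and each change spoils at most two values of $k$. So at most
$2N+1$ values of $k$ are not good, and each of them contributes at most
$2\norm T$ to the sum defining $p_r(T)$.

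Suppose that $k$ is good and that the three indices lie in $W_j$. By
\eqref{E:tail},
\[
\rho(T^*t_{i_k}-T^*t_{i_{k-1}})\leq\rho(T_j^*t_{i_k}-T_j^*t_{i_{k-1}})+2\eta .
\]
If $j=0$, the first term on the right is zero. If $j\geq1$, it is at most
$\theta$ by (2), since $d(t_{i_{k-1}},t_{i_k})<1/i_{k-2}<1/n_{j-1}$. Adding up and
dividing by $2r$ gives the estimate.
\end{proof}

Condition (D) produces functionals on a subspace, whereas admissibility concerns
functionals on $X$. The next lemma connects the two.

\begin{lm}\label{L:lift}
Let $Y\subseteq X$ have the Daugavet property. There is a nonempty closed set
$L\subseteq K$ with the following property. Given a nonempty relatively open set
$U\subseteq L$, a vector $y\in B_Y$, a weak neighborhood $W$ of $y$, a sign
$\sigma$ and $\eta>0$, there are $y'\in W\cap B_Y$ and a nonempty relatively open
set $U'\subseteq U$ such that $\sigma u(y')>1-\eta$ for all $u\in U'$.
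\end{lm}

\begin{proof}
The restriction map $R\colon K\to B_{Y^*}$ is weak$^*$ continuous and onto. By
compactness and Zorn's lemma there is a minimal closed set $L\subseteq K$ with
$R[L]=B_{Y^*}$. Given $U$, minimality shows that
$V=B_{Y^*}\setminus R[L\setminus U]$ is nonempty. This set is relatively weak$^*$
open and is contained in $R[U]$.

Fix $g\in V$. Choose a nonzero finite dimensional $F\subseteq Y$ and
$0<\delta<\min\{1,\eta\}$ so that $V$ contains every $h\in B_{Y^*}$ with
$h\rest F=(1-\delta)g\rest F$. The sets in (D) are relatively weakly open, so any
finite intersection of them is weakly dense in $B_Y$. Using a finite
$\delta/2$-net in $S_F$, we find $y'\in W\cap B_Y$ with $\norm{x+y'}>2-\delta$ for
all $x\in S_F$. A functional norming $x+y'$ exceeds $1-\delta$ at both $x$ and
$y'$. It follows that
\[
\norm{x+\lambda y'}\geq(1-\delta)(\norm x+|\lambda|)\quad
\text{for } x\in F,\ \lambda\in\R .
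\]
Hence $x+\lambda y'\mapsto(1-\delta)(g(x)+\sigma\lambda)$ is a well defined
functional of norm at most $1$. A Hahn--Banach extension of it to $Y$ lies in
$V$, so it is the restriction of an element of $U$. Therefore
$U'=\{u\in U\colon\sigma u(y')>1-\eta\}$ is nonempty.
\end{proof}

\begin{lm}\label{L:vector}
For $m\geq1$ and $0<\eps<1$ there is $M>m$ such that every subspace
$Y\subseteq X$ with the Daugavet property contains a unit vector $y$ with
\[
p_r(y)>1-\eps\ \text{ for } r\leq m,\qquad p_r(y)<\eps\ \text{ for } r\geq M .
\]
\end{lm}

\begin{proof}
Put $\eta=\eps/10$, fix an integer $q>12/\eps$, put $N=q(m+1)$, and fix an integer
$M>3(4N+2)/\eps$. Given $Y$, let $L$ be as in Lemma~\ref{L:lift}.

We define $x_0=0,x_1,\dots,x_N\in B_Y$ in $m+1$ rounds, numbered $k=0,\dots,m$, of
$q$ steps each. Throughout we keep vectors $z_1,\dots,z_q\in B_Y$, initially
zero, and a nonempty relatively open set $U\subseteq L$, initially $L$, which
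only shrinks. The vector $x_j$ is the average of $z_1,\dots,z_q$ after step $j$.
An index $i_k$ is chosen at the end of round $k$.

Consider step $j=kq+l$, where $1\leq l\leq q$. Choose $n_{j-1}$ larger than all
the integers $n_0,\dots,n_{j-2}$ and $i_0,\dots,i_{k-1}$, and so large that
\[
|s(x_{j-1})-t(x_{j-1})|\leq\eta\quad\text{whenever } d(s,t)<1/n_{j-1}.
\]
By Lemma~\ref{L:lift} we can shrink $U$ and find $z_l'\in B_Y$ such that
\[
|t_i(z_l'-z_l)|\leq\eta/N\ \text{ for } i\leq n_{j-1},\qquad
(-1)^ku(z_l')>1-\eta\ \text{ for } u\in U .
\]
Replace $z_l$ by $z_l'$. Since $x_j-x_{j-1}=(z_l'-z_l)/q$ has norm at most $2/q$,
conditions (1) and (2) of Lemma~\ref{L:upper} hold with $\theta=\eta+4/q$.

At the end of round $k$ all $q$ vectors have been replaced, so
$(-1)^ku(x_{(k+1)q})>1-\eta$ for all $u\in U$. Pick $u_k\in U$, and then an index
$i_k$ such that
\[
(-1)^kt_{i_k}(x_{(k+1)q})>1-\eta .
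\]
For $k\geq1$ we also require $i_k>i_{k-1}$ and $d(t_{i_k},u_k)<1/(3i_{k-1})$.
Finally, shrink $U$ so that its diameter is less than $1/(3i_k)$. This completes
the round.

Let $x=x_N$. For $1\leq k<m$, both $u_k$ and $u_{k+1}$ lie in the set $U$ left by
round $k-1$. Hence $d(t_{i_k},t_{i_{k+1}})<1/i_{k-1}$, and the sequence
$i_0<\dots<i_m$ is admissible. As $i_k\leq n_{(k+1)q}$, inequality \eqref{E:tail}
gives $(-1)^kt_{i_k}(x)>1-2\eta$ for all $k\leq m$. Thus
\[
1/2<1-2\eta<\norm x\leq1\quad\text{and}\quad p_r(x)>1-2\eta\ \text{ for } r\leq m .
\]
The unit vector $y=x/\norm x$ therefore satisfies $p_r(y)>1-\eps$ for $r\leq m$.
For $r\geq M$, Lemma~\ref{L:upper} gives
\[
p_r(y)\leq2p_r(x)\leq\frac4q+3\eta+\frac{4N+2}r<\eps . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $m_1=1$, and let $m_{l+1}$ be the number $M$ that Lemma~\ref{L:vector} assigns
to $m_l$ and $\eps_l$. Put $\norm\cdot_k=p_{m_k}$. In a subspace with the Daugavet
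property, take for $y_l$ the vector provided by that lemma for $m_l$ and
$\eps_l$.
\end{proof}

To pass to big Ramsey degrees we use the following observation. Two sets are
said to be $\gamma$ \emph{apart} if the distance between them is at least
$\gamma$.

\begin{lm}\label{L:degree}
Suppose that $\gamma>0$ and that $B_1,B_2,\ldots\subseteq\Emb(E,X)$ are mutually
$\gamma$ apart. If each $B_k$ meets $\Emb(E,Y)$ for every copy $Y\subseteq X$ of
$X$, then $\Emb(E,X)$ has no universal coloring.
\end{lm}

\begin{proof}
Assume that $\chi_0$ is universal, with values in the compact space $C$. Cover
$C$ by $n$ sets of diameter less than $\gamma/2$. Define a coloring $\chi$ into
$[0,\gamma]^{n+1}$, with the maximum metric, by
\[
\chi(T)(k)=\min\{\gamma,\dist(T,B_k)\}.
\]
There are a copy $Y$ and a $1$-Lipschitz map $g$ such that $\chi$ is within
$\gamma/4$ of $g\circ\chi_0$ on $\Emb(E,Y)$. Pick $T_k\in B_k\cap\Emb(E,Y)$ for
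$k\leq n+1$. For some $k\neq l$, the points $\chi_0(T_k)$ and $\chi_0(T_l)$ lie in
the same set of the cover. Then $\chi(T_k)$ and $\chi(T_l)$ are at distance less
than $\gamma$, although their $k$-th coordinates are $0$ and $\gamma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:main}]
Apply Theorem~\ref{T:main} to $X=\G$ and $\eps_l=2^{-l-2}$. Let $A_l$ be the set of
all unit vectors satisfying the inequalities required of $y_l$. Every copy of
$\G$ contains a copy of $C[0,1]$, so it meets each $A_l$. If $k<l$, $x\in A_k$ and
$y\in A_l$, then
\begin{equation}\label{E:sep}\tag{$\ddagger$}
\norm{x-y}\geq\norm y_l-\norm x_l>1-\eps_k-\eps_l .
\end{equation}
Fix a unit vector $e\in E$. If $Y$ is a copy of $\G$, then by the two properties
of $\G$ quoted from~\cite{KS}, the set $\{Te\colon T\in\Emb(E,Y)\}$ is dense in
$S_Y$.

(i) By \eqref{E:sep}, the sets
$B_k=\{T\in\Emb(E,\G)\colon\dist(Te,A_k)<1/8\}$ are mutually $1/2$ apart. They
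satisfy the assumption of Lemma~\ref{L:degree}.

(ii) Let $Z$ be a nonempty separable metric space of diameter at most $1$. Using
distances to the points of a dense sequence, regard $Z$ as a subset of
$Q=[0,1]^{\N}$ with the supremum metric. Let $(a_k)$ be a sequence in $Z$ all of
whose tails are dense. Let $c\in Q$ be the constant sequence $1/2$, and put
\[
\psi(x)=c+(1-2\eps_k)(a_k-c)\quad\text{for } x\in A_k .
\]
This point is within $1/2-\eps_k$ of $c$. So $\psi$ is $1$-Lipschitz on
$\bigcup_kA_k$, by \eqref{E:sep}. Extend it, one coordinate at a time, to a
$1$-Lipschitz map $\psi\colon S_\G\to Q$. For the coloring $\chi(T)=\psi(Te)$ all the
points $c+(1-2\eps_k)(a_k-c)$ are unavoidable, and hence so are all points of $Z$.

Conversely, let $\chi$ be any coloring. Its unavoidable colors form a separable
set, since $\Emb(E,\G)$ is separable. The space $\G$ contains
$Y_1\oplus_\infty Y_2$, where $Y_1$ and $Y_2$ are copies of $\G$. We have
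$\norm{T_1-T_2}=1$ for all $T_1\in\Emb(E,Y_1)$ and $T_2\in\Emb(E,Y_2)$. Hence any
two unavoidable colors are at distance at most $1$.
\end{proof}

\section{On other Lindenstrauss spaces}\label{S:lin}

A \emph{Lindenstrauss space} is a Banach space whose dual is isometric to some
$L_1(\mu)$. Examples are $\G$, $c_0$ and the spaces of continuous functions on
compacta. Gowers~\cite{Gowers} proved that a uniformly continuous map from the
sphere of $c_0$ into a compact metric space has arbitrarily small oscillation on
the sphere of a suitable copy of $c_0$. In our terms, the compact big Ramsey
degree of $\R$ in $c_0$ is a single point. We show that this has no counterpart
in the other spaces of the class, nor in higher dimensions in $c_0$, even if
compactly many colors are allowed.

We keep the notation of Section~\ref{S:main}.

\begin{lm}\label{L:gap}
Let $a<b$. Suppose that for every $m$ there is $M>m$ such that every copy
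$Y\subseteq X$ of $X$ admits $T\in\Emb(E,Y)$ with $p_m(T)\geq b$ and
$p_r(T)\leq a$ for all $r\geq M$. Then $\Emb(E,X)$ has no universal coloring.
\end{lm}

\begin{proof}
Let $m_1=1$, and let $m_{k+1}$ be the number $M$ assigned to $m_k$. Let $B_k$
consist of all $T\in\Emb(E,X)$ with $p_{m_k}(T)\geq b$ and $p_r(T)\leq a$ for
$r\geq m_{k+1}$. For $k<l$, the $1$-Lipschitz function $p_{m_l}$ shows that $B_k$
and $B_l$ are $b-a$ apart. Now apply Lemma~\ref{L:degree}.
\end{proof}

\begin{tw}\label{T:lin}
Let $X$ be an infinite dimensional separable Lindenstrauss space.
\begin{enumerate}
\item[(i)] If $X$ is not isometric to $c_0$, then $\R$ has no compact big Ramsey
degree in $X$.
\item[(ii)] If $X=c_0$, then no subspace $E\subseteq X$ with $2\leq\dim E<\infty$
has a compact big Ramsey degree in $X$.
\end{enumerate}
\end{tw}

\begin{proof}
We will use twice the following remark. If $u\in K$ and $i_0<\dots<i_m$ satisfy
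$d(t_{i_k},u)<1/(2i_{k-1})$ for $1\leq k\leq m$, then the sequence is admissible.

(i) The extreme points of the ball of $X^*=L_1(\mu)$ are, up to sign, the
normalized indicators of atoms. Let $D$ contain one extreme point from each
antipodal pair. We claim that some sequence $(f_l)$ of distinct elements of $D$
converges weak$^*$ to a functional $f\neq0$. Otherwise $x\mapsto(g(x))_{g\in D}$
maps $X$ isometrically into $c_0(D)$. The adjoint of this map is injective on
$\ell_1(D)$, so the map is onto. Then $X$ is isometric to $c_0$, contrary to the
assumption.

Choose $z\in X$ with $\norm z=1/2$ and $f(z)>0$, and write $f(z)=2\gamma$. Let
$\delta_l\in X^{**}$ be integration over the atom supporting $f_l$, with the sign
chosen so that $\delta_l(f_l)=1$. Then $\delta_l(g)\to0$ for every $g\in X^*$. Since
$X^*=\R f_l\oplus_1\ker\delta_l$, we have
\[
\norm{x+\lambda\delta_l}\leq\max\{\norm x,\,|f_l(x)+\lambda|\}\quad
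\text{for } x\in X,\ \lambda\in\R .
\]
In particular, $\limsup_l\norm{\delta_l-z}\leq1-2\gamma$.

Let $Y\subseteq X$ be a copy of $X$, and transfer $f_l,f,z,\delta_l$ to $Y$, keeping
their names. Extend each $f_l$ to some $u_l\in K$. Passing to a subsequence, assume
that $u_l\to u$ in $K$. Given $m$, put $N=m+1$ and $\eta=\gamma/18$. We define
$x_0=0,x_1,\dots,x_N\in Y$ with
\[
\norm{x_j}<1+3\eta\quad\text{and}\quad|f(x_j)|\leq j\eta/N,
\]
choosing an index $i_{j-1}$ at step $j$.

At step $j$, put $\sigma=(-1)^{j-1}$. Choose $n_{j-1}$ larger than all the integers
$n_0,\dots,n_{j-2}$ and $i_0,\dots,i_{j-2}$, and so large that $|(s-t)(x_{j-1})|\leq\eta$
and $|(s-t)(z)|\leq\eta$ whenever $d(s,t)<1/n_{j-1}$. Take $l$ so large that
\[
|f_l(x_{j-1})|<2\eta,\qquad\norm{\delta_l-z}<1-2\gamma+\eta,
\]
that $\delta_l$ has modulus at most $\eta/N$ at $f$ and at $t_i\rest Y$ for
$i\leq n_{j-1}$, and, if $j\geq2$, that $d(u_l,u)<1/(2i_{j-2})$. Then
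$\norm{x_{j-1}+\sigma\delta_l}<1+3\eta$. Apply the principle of local reflexivity to
the span of $x_{j-1},z,\delta_l$. It gives $v\in Y$ which agrees with $\delta_l$ at $f$,
at $f_l$ and at $t_i\rest Y$ for $i\leq n_{j-1}$, and which satisfies
\[
\norm{v-z}<1-2\gamma+\eta,\qquad\norm{x_{j-1}+\sigma v}<1+3\eta .
\]
Put $x_j=x_{j-1}+\sigma v$. Writing $x_j=x_{j-1}+\sigma z+\sigma(v-z)$, we see that (1)
and (2) of Lemma~\ref{L:upper} hold with $\theta=2-4\gamma+4\eta$. As
$\sigma u_l(x_j)>1-2\eta$, we can choose $i_{j-1}$ with
$\sigma t_{i_{j-1}}(x_j)>1-2\eta$ and, if $j\geq2$, with $i_{j-1}>i_{j-2}$ and
$d(t_{i_{j-1}},u)<1/(2i_{j-2})$.

Let $x=x_N$. The sequence $i_0<\dots<i_m$ is admissible, and
$(-1)^kt_{i_k}(x)>1-3\eta$ by \eqref{E:tail}. Hence $p_m(x)>1-3\eta$, and
$y=x/\norm x$ is within $3\eta$ of $x$. Consequently $p_m(y)>1-6\eta=1-\gamma/3$. For
$r\geq3(4N+2)/\gamma$, Lemma~\ref{L:upper} gives
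\[
p_r(y)\leq1-2\gamma+6\eta+\frac{4N+2}r\leq1-\frac{4\gamma}3 .
\]
The numbers $\gamma$ and $N$ do not depend on $Y$, so Lemma~\ref{L:gap} applies.

(ii) The coordinate functionals of $c_0$ tend to zero uniformly on $S_E$. So there
are $g_1,\dots,g_q\in B_{E^*}$ with $\norm x=\max_{l\leq q}|g_l(x)|$ for $x\in E$. We
may assume that $g_1$ and $g_2$ are linearly independent. Let $\rho$ be the distance
to the union of the lines $\R g_1,\dots,\R g_q$. Choose $0<\lambda\leq1$ so that
$g_1-\lambda g_2$ lies on none of these lines, and write
$\rho(g_1-\lambda g_2)=4\gamma$.

Given $m$, put $N=m+1+q$ and $\eta=\gamma/4$. Let $h_1,\dots,h_{m+1}$ be alternately
$g_1$ and $\lambda g_2$, and let $h_{m+2},\dots,h_N$ be $g_1,\dots,g_q$. Let
$Y\subseteq X$ be a copy of $c_0$ with unit vector basis $(e_l)$, and let $u_l\in K$
extend its coordinate functionals. Passing to a subsequence, assume that $u_l\to u$.

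We define $T_0=0$ and $T_j=T_{j-1}+h_j(\cdot)e_{l_j}$, where $l_1<\dots<l_N$, as
follows. Choose $n_{j-1}$ larger than $n_0,\dots,n_{j-2}$ and than all indices $i_k$
chosen so far, and so large that $\norm{T_{j-1}^*(s-t)}\leq\eta$ whenever
$d(s,t)<1/n_{j-1}$. Condition (2) of Lemma~\ref{L:upper} then holds with
$\theta=\eta$, because $T_j^*(s-t)$ differs from $T_{j-1}^*(s-t)$ by a multiple of
$h_j$. Condition (1) holds for all large $l_j$, because $(e_l)$ is weakly null. We
have $T_j^*u_{l_j}=h_j$. So for $j\leq m+1$ and $l_j$ large we can choose $i_{j-1}$
with $\norm{T_j^*t_{i_{j-1}}-h_j}<\eta$ and, if $j\geq2$, with $i_{j-1}>i_{j-2}$ and
$d(t_{i_{j-1}},u)<1/(2i_{j-2})$.

The operator $T=T_N$ belongs to $\Emb(E,Y)$, since
$\norm{Tx}=\max_j|h_j(x)|=\norm x$. The sequence $i_0<\dots<i_m$ is admissible, and
$\norm{T^*t_{i_k}-h_{k+1}}<2\eta$ by \eqref{E:tail}. Hence
$p_m(T)\geq2\gamma-2\eta=3\gamma/2$. For $r\geq8(2N+1)/\gamma$, Lemma~\ref{L:upper} gives
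\[
p_r(T)\leq\frac{3\eta}2+\frac{2N+1}r\leq\frac\gamma2 .
\]
Lemma~\ref{L:gap} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bool} D. Barto\v sov\'a et al., \emph{Oscillating subalgebras of the
atomless countable Boolean algebra}, preprint, 2025.

\bibitem{BLLM} D. Barto\v sov\'a, J. L\'opez-Abad, M. Lupini, B. Mbombo, \emph{The
Ramsey property for Banach spaces and Choquet simplices}, J. Eur. Math. Soc. 24
(2022), 1353--1388.

\bibitem{BRHK} T. Bice, N. de Rancourt, J. Hubi\v cka, M. Kone\v cn\'y, \emph{Big
Ramsey degrees in the metric setting}, arXiv:2303.14577.

\bibitem{BRHK2} T. Bice, N. de Rancourt, J. Hubi\v cka, M. Kone\v cn\'y,
\emph{Oscillation stability by the Carlson--Simpson theorem}, arXiv:2501.18552.

\bibitem{BR} J. Bourgain, H. P. Rosenthal, \emph{Martingales valued in certain
subspaces of $L^1$}, Israel J. Math. 37 (1980), 54--75.

\bibitem{CFR} F. Cabello S\'anchez, V. Ferenczi, B. Randrianantoanina, \emph{On
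Mazur rotations problem and its multidimensional versions}, arXiv:2012.08344.

\bibitem{Gowers} W. T. Gowers, \emph{Lipschitz functions on classical spaces},
European J. Combin. 13 (1992), 141--151.

\bibitem{Gurarii} V. I. Gurari{\u\i}, \emph{Spaces of universal placement,
isotropic spaces and a problem of Mazur on rotations of Banach spaces}, Sibirsk.
Mat. Zh. 7 (1966), 1002--1013.

\bibitem{KPT} A. S. Kechris, V. G. Pestov, S. Todor\v cevi\'c, \emph{Fra\"\i ss\'e
limits, Ramsey theory, and topological dynamics of automorphism groups}, Geom.
Funct. Anal. 15 (2005), 106--189.

\bibitem{KS} W. Kubi\'s, S. Solecki, \emph{A proof of uniqueness of the
Gurari{\u\i} space}, Israel J. Math. 195 (2013), 449--456.

\bibitem{LP} J. Lindenstrauss, A. Pe{\l}czy\'nski, \emph{Contributions to the
theory of the classical Banach spaces}, J. Funct. Anal. 8 (1971), 225--249.

\bibitem{Lusky} W. Lusky, \emph{The Gurarij spaces are unique}, Arch. Math. (Basel)
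27 (1976), 627--635.

\bibitem{NVTS} L. Nguyen Van Th\'e, N. W. Sauer, \emph{The Urysohn sphere is
oscillation stable}, Geom. Funct. Anal. 19 (2009), 536--557.

\bibitem{OS} E. Odell, T. Schlumprecht, \emph{The distortion problem}, Acta Math.
173 (1994), 259--281.

\bibitem{Shv} R. V. Shvydkoy, \emph{Geometric aspects of the Daugavet property},
J. Funct. Anal. 176 (2000), 198--212.

\bibitem{Tod} S. Todor\v cevi\'c, \emph{Oscillations of sets of integers}, Adv. in
Appl. Math. 20 (1998), 220--252.

\end{thebibliography}

\end{document}
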